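\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=2.4cm]{geometry}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\p{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\begin{document}

\centerline{\LARGE\bf Classification of nonabelian Poisson structures}
\vspace{0.3cm}
\centerline{\LARGE\bf on projective spaces}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} We prove that for $n>2$ every nonabelian Poisson structure on $\C P^{n-1}$ is the constant term of a solution of the associative Yang--Baxter equation with two spectral parameters. It follows that the stable structures, in the sense of invariant theory, are exactly the elliptic structures $q_{n,k}(\tau)$ of Odesskii and Sokolov. The strictly semistable structures form an explicit finite list up to isomorphism and scaling, and the unstable ones correspond to rational $r$-matrices. The elliptic families are open and give $\varphi(n)$ irreducible components of the variety of all nonabelian Poisson structures. There are further components if and only if $n>3$.

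\tableofcontents

\section{Introduction}

A quadratic nonabelian bracket in noncommuting variables $x_1,\dots,x_n$ acts on traces \cite{kon} by the formula
\begin{equation}\label{br}
\{f,g\}=\tr\Big(\sum_{i,j,a,b} r_{i,j}^{a,b}\,\frac{\p f}{\p x_i}\,x_a\,\frac{\p g}{\p x_j}\,x_b\Big).
\end{equation}
We regard its coefficients as a tensor $r=\sum r_{i,j}^{a,b}e_{ia}\otimes e_{jb}$ with $r_{21}=-r_{12}$. The Jacobi identity holds for all functions if the tensor
\begin{equation}\label{J}
J(r)=r_{12}r_{23}+r_{23}r_{31}+r_{31}r_{12}
\end{equation}
vanishes \cite{vdb,sch2,ors}. On the noncommutative projective space only functions of the ratios $x_n^{-1}x_i$ are allowed. Odesskii and Sokolov \cite{os} observed that $J(r)$ then has to vanish only modulo two Euler identities. Their main theorem gives solutions $q_{n,k}(\tau)$ of this weaker equation, written in theta constants, for all coprime $1\le k<n$. The proof is given for $k=1$ and outlined for $k>1$. The abelianizations of these structures are the Feigin--Odesskii brackets.

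Are there other nonabelian Poisson structures on $\C P^{n-1}$, and can the elliptic ones be deformed? For ordinary Poisson structures we know of no classification for general $n$. Invariance under deformations was proved by Pym and Schedler \cite{ps} for the family $q_{n,1}$ with odd $n$. In the nonabelian setting, Poisson structures related to $\C P^2$ were studied by Bielawski \cite{bie}.

In this paper we answer both questions for all $n\ge3$. We prove that every nonabelian Poisson structure on $\C P^{n-1}$ extends to a convergent solution
$$R(u,v)=\frac{1}{u}+\frac{P}{v}+r+\dots$$
of the associative Yang--Baxter equation, in an essentially unique way (Theorem 1). Thus a finite system of quadratic equations on $r$ encodes a functional equation with two spectral parameters. We then obtain the following picture (Theorem 2), which recalls the division of plane cubics into smooth, nodal and more degenerate curves.
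\begin{itemize}
\item The stable structures are exactly the multiples of $q_{n,k}(\tau)$, up to a linear change of variables. For each $k$ they form an irreducible Zariski open set of dimension $n^2+1$.
\item The strictly semistable structures are given by the explicit formula (\ref{trig}).
\item The unstable structures are exactly those whose classical $r$-matrix is rational.
\end{itemize}
This contains the theorem of \cite{os}, with a complete proof for every $k$, together with its converse. We also show that for $n\ge4$ some nonabelian Poisson structures are not limits of elliptic ones. In the unstable case we give a characterization and not a list.

Much is known about the associative Yang--Baxter equation itself. Its version with two spectral parameters and its elliptic solutions are due to Polishchuk \cite{p1}. The trigonometric solutions were classified by Schedler \cite{sch1} and Polishchuk \cite{p2}. Lekili and Polishchuk \cite{lp} identified formal solutions in four variables with cyclic $A_\infty$-structures, and Polishchuk \cite{p3} showed that the corresponding moduli problem is of finite type. These works start from a solution, or an $A_\infty$-structure, given to all orders. The new point here is that the Jacobi identity on $\C P^{n-1}$ is the only obstruction to constructing one. The classification results of \cite{bd,st,p2} that we use are stated in Section 4.

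\section{Nonabelian Poisson structures on $\C P^{n-1}$}

\subsection{Recollection of definitions}

Throughout the paper $n\ge3$ and $M={\rm Mat}_n(\C)$. Lower indices indicate tensor factors, $P=\sum e_{ij}\otimes e_{ji}$, and $\tr_j$ is the trace over the $j$-th factor. We put $\mu(\alpha\otimes\beta)=\alpha\beta$, so that $\mu(T)=\tr_2(TP)$. We denote by $\pr:M\to sl_n$ the projection along scalars and put $\Omega=(\pr\otimes\pr)P$.

We follow \cite{os}. The $l$-th affine chart of $\C P^{n-1}$ has coordinates $z_i=x_l^{-1}x_i$, $i\ne l$. A function on $\C P^{n-1}$ is the trace of a noncommutative Laurent polynomial in the coordinates of a chart, where the trace is the class modulo commutators. Partial derivatives are defined by $df=\tr\sum_i\frac{\p f}{\p x_i}dx_i$. For every function on $\C P^{n-1}$ we have
\begin{equation}\label{euler}
\sum_i x_i\frac{\p f}{\p x_i}=0,\qquad \sum_i\frac{\p f}{\p x_i}x_i=0,\qquad \frac{\p f}{\p z_i}=\frac{\p f}{\p x_i}\,x_l .
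\end{equation}

{\bf Definition 1.} A nonabelian bivector field on $\C P^{n-1}$ is an antisymmetric bracket on functions which in every chart is a finite sum of terms $\tr\big(F\frac{\p f}{\p z_i}G\frac{\p g}{\p z_j}\big)$, with $F,G$ polynomial in the coordinates of that chart. It is a nonabelian Poisson structure if it satisfies the Jacobi identity.

For $T=\sum T_{i_1\dots i_p}^{a_1\dots a_p}e_{i_1a_1}\otimes\dots\otimes e_{i_pa_p}\in M^{\otimes p}$ put
$$\langle T\rangle(f_1,\dots,f_p)=\sum T_{i_1\dots i_p}^{a_1\dots a_p}\tr\big(\xi^1_{i_1}x_{a_1}\cdots\xi^p_{i_p}x_{a_p}\big),\qquad \xi^j_i=\frac{\p f_j}{\p x_i}.$$
For a skew tensor $r$, the bracket (\ref{br}) is $\langle r\rangle$. It is a bivector field on $\C P^{n-1}$, and in our notation the computation of \cite[Section 4.3]{os} reads
\begin{equation}\label{jac}
\{\{f,g\},h\}+\{\{g,h\},f\}+\{\{h,f\},g\}=\langle J(r)\rangle(f,g,h)-\langle J(r)\rangle(f,h,g).
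\end{equation}

{\bf Definition 2.} Let $I_p\subset M^{\otimes p}$ be spanned by the tensors $T$ for which $\langle T\rangle$ has a factor $\sum_c\xi^j_cx_c$ or $\sum_c x_c\xi^j_c$ at some place of the cyclic word. Elements of $I_p$ are called null. A skew tensor $r\in M\otimes M$ is called normalized if $\tr_2r=\mu(r)=0$.

The skew null tensors are $\alpha_1-\alpha_2+(\beta_1-\beta_2)P$ with $\alpha,\beta\in M$. The maps $\tr_2$ and $\mu$ send such a tensor to $n\pr\alpha$ and $n\pr\beta$. Hence the normalized tensors form a $GL_n$-invariant complement $W$ to the null tensors in $\Lambda^2M$.

\subsection{Reduction to tensors}

We need to know that every bivector field is of the form $\langle r\rangle$ and that the Euler identities are the only relations. Both facts are checked on matrices.

Call a tuple $x\in{\rm Mat}_N(\C)^n$ a Schur tuple if $x_1$ is invertible and only scalars commute with all $x_1^{-1}x_a$. Put
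$$T^*_x=\Big\{\xi\in{\rm Mat}_N(\C)^n:\ \sum x_i\xi_i=\sum\xi_ix_i=0\Big\}.$$
This is the conormal space to the $GL_N\times GL_N$-orbit of $x$, so these spaces form a vector bundle over the open set of Schur tuples. Traces of polynomials in a chart generate the invariants of simultaneous conjugation \cite{pro}. Therefore their differentials span $T^*_x$ for generic $x$. It follows that a multilinear identity between the derivatives of arbitrary functions $f_j$ holds for all $\xi^j\in T^*_x$, at every Schur tuple where it is defined.

By a word we mean an expression $\tr(\zeta_1x_{a_1}\cdots\zeta_\ell x_{a_\ell})$ in which each $\zeta_t$ is $x_n^{-1}$ or some $\xi^j_i$, each $j=1,\dots,p$ occurs once, and $x_n^{-1}$ is never adjacent to $x_n$. Let $s$ be the number of letters $x_n^{-1}$. We consider only the case $p=2$ and the case $p=3$, $s=0$. The type of a word is the cyclic sequence of the $\zeta_t$ with the indices $i$ erased.

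A linear combination of words of one type is the same as a multilinear form $\Phi(y_1,\dots,y_\ell,\eta^1,\dots,\eta^p)$. To obtain it, replace $x_{a_t}$ by the $a_t$-th coordinate of a vector $y_t$, and $\xi_i^j$ by the $i$-th coordinate of a vector $\eta^j\in\C^n$. Here $y_t$ runs over the hyperplane $H\subset\C^n$ where the last coordinate vanishes if $x_{a_t}$ is adjacent to $x_n^{-1}$, and over $\C^n$ otherwise. Let $Z$ be the scheme defined by the equations
$$\eta^j\cdot y_{t-1}=\eta^j\cdot y_t=0,\qquad j=1,\dots,p,$$
where $t$ is the position of $\xi^j$.

{\bf Lemma 1.} The scheme $Z$ is reduced. At a generic point of each component, the vectors $y_t$ have nonzero first coordinates and are pairwise non-proportional, with two possible exceptions for $n=3$. These are the two vectors of a fragment $x_n^{-1}x\,\xi\,x\,x_n^{-1}$, and the vectors $y_1,y_2$ when $p=2$, $s=0$.

{\bf Proof.} Cut the word at the letters $x_n^{-1}$. Then $Z$ is a product of copies of $H$ and of schemes of four kinds: the chains $y\,\eta\,y'$ and $y\,\eta\,y'\eta'y''$ with end vectors in $H$, and the cycles with $p=2$ and $p=3$. The equations are linear in the $\eta$'s. They have maximal rank over the open set where neighbouring $y$'s are independent, and this set gives one generically smooth component.

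Stratify the complement according to which $y$'s vanish and which neighbouring pairs are proportional. We compare the codimension of a stratum with the drop of the rank. If all vectors are nonzero and proportional, these two numbers are, in the four cases,
$$(n-2,\,1),\qquad(2n-3,\,2),\qquad(n-1,\,2),\qquad(2n-2,\,3).$$
On the other strata a vanishing vector contributes $(n,2)$, or $(n-1,1)$ at the end of a chain, and a proportional pair contributes $(n-1,1)$. So the drop never exceeds the codimension, and $Z$ is a complete intersection.

Equality occurs only for $n=3$, in the first and third displayed cases. At a generic point of each of these two extra components the equations have independent differentials with respect to the $y$'s. A generically reduced complete intersection is reduced. $\square$

{\bf Lemma 2.} Let $B$ be a linear combination of words with given $p$ and $s$. Suppose that $B$ vanishes whenever $x$ is a Schur tuple with diagonal $x_n$, all $\xi^j\in T_x^*$, and $x_n^{-1}$ is replaced by a matrix $L$ with $x_nL=Lx_n=0$. Then for every type the form $\Phi$ lies in the ideal of $Z$.

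{\bf Proof.} By Lemma 1 it is enough to prove that $\Phi$ vanishes at a generic point of each component. Rescale so that proportional vectors $y_t$ are equal, and choose a generic vector $y_*\in\C^n$. Label rows and columns by the distinct vectors $y$ among $y_*,y_1,\dots,y_\ell$, and write $y^a$ for the coordinates of $y$. Put
$$x_a=\sum_y y^aE_{y,y}+\delta_{a,2}\sum_{y\ne y_*}E_{y_*,y},\qquad \xi_i^j=\eta^j_iE_{y_{t-1},y_t}+\tilde\eta^j_iE_{y_*,y_t}.$$
Here $t$ is the position of $\xi^j$, and $\tilde\eta^j$ is chosen so that $\tilde\eta^j\cdot y_t=0$ and $\tilde\eta^j\cdot y_*=-\eta^j_2$. Direct multiplication gives $\xi^j\in T^*_x$. The matrix $x_n$ is diagonal because $n\ne2$.

The matrices $x_1^{-1}x_a$ define a module with pairwise distinct one-dimensional composition factors. The line labelled $y_*$ is its only simple submodule, because the second basis vector of $\C^n$ is not in the span of $y_*$ and $y_t$. An endomorphism which kills this line has an image not containing it, and so is zero. Hence $x$ is a Schur tuple.

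Put $L=\sum\lambda_tE_{y_{t-1},y_t}$, summing over the positions of $x_n^{-1}$, and take the coefficient of $\prod\lambda_t$ in $B$. The index $y_*$ does not contribute, since all matrices are block triangular. On the other indices the $x_a$ are diagonal. The edges $y_{t-1}\to y_t$ form either a cycle with at most one loop attached to each vertex, or a single vertex with two loops. There is only one closed walk through all these edges, so only the chosen type contributes. The coefficient is therefore the value of $\Phi$. $\square$

{\bf Lemma 3.} Every nonabelian bivector field on $\C P^{n-1}$ equals $\langle r\rangle$ for a unique $r\in W$. It is a Poisson structure if and only if $J(r)\in I_3$.

{\bf Proof.} By (\ref{euler}), the formula for the bracket in the $n$-th chart is a linear combination $B$ of words with $p=2$. Let $B_s$ be its part with the maximal number $s$ of letters $x_n^{-1}$, and suppose that $s>0$.

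Take $x,\xi^j,L$ as in Lemma 2. By continuity we may assume that $L$ is invertible on the block where $x_n$ vanishes. Add $\varepsilon L^{-1}$ to this block of $x_n$, and extend the $\xi^j$ to local sections of $T^*$. Then $x_n^{-1}=\varepsilon^{-1}L+O(1)$. The formula for the bracket in the first chart shows that $B$ stays bounded as $\varepsilon\to0$. So $B_s$ satisfies the hypothesis of Lemma 2.

Hence $B_s$ is a sum of expressions containing a factor $\sum\xi_c^jx_c$ or $\sum x_c\xi^j_c$, where the term $c=n$ is omitted if $x_c$ is adjacent to $x_n^{-1}$. By (\ref{euler}) each such expression either vanishes or equals minus the omitted term, in which $x_n^{-1}$ cancels. By induction we reach $s=0$. Thus the bracket is $\langle r\rangle$ for some tensor $r$, which we may antisymmetrize and normalize.

Uniqueness is Lemma 2 for $p=2$, $s=0$. The last statement follows from (\ref{jac}) and Lemma 2 for $p=3$, since the two terms on the right of (\ref{jac}) have different types. $\square$

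So the nonabelian Poisson structures form a closed cone $\mathcal P_n\subset W$, cut out by quadrics. We give it the reduced structure. Linear changes of the $x_i$ act on it by conjugation, and structures in one $PGL_n$-orbit are called isomorphic.

\section{The associative Yang--Baxter equation}

\subsection{Poisson structures as constant terms}

{\bf Definition 3.} An associative $r$-matrix is a function
$$R(u,v)=\frac1u+\frac Pv+\rho(u,v),$$
where $\rho$ is a holomorphic germ at the origin with values in $M\otimes M$, such that $R_{21}(-u,-v)=-R_{12}(u,v)$ and
\begin{equation}\label{aybe}
R_{12}(u,v_{12})R_{23}(u',v_{23})=R_{13}(u',v_{13})R_{12}(u-u',v_{12})+R_{23}(u'-u,v_{23})R_{13}(u,v_{13}).
\end{equation}
Here $v_{ij}=v_i-v_j$. The constant term of $R$ is $\rho(0,0)$, and its classical part is
$$X(v)=\frac{\Omega}{v}+(\pr\otimes\pr)\rho(0,v).$$
We call $R$ normalized if $\tr_2\rho(0,v)$ and $\mu\rho(u,0)$ are scalar matrices.

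Exchanging the factors $1$ and $3$ turns (\ref{aybe}) into the equation of \cite{p1,p2}. It is shown there that $X$ satisfies the classical Yang--Baxter equation for $sl_n$. The constant term of a normalized $R$ lies in $W$, since a traceless scalar matrix is zero.

{\bf Theorem 1.} The constant term of any associative $r$-matrix defines a nonabelian Poisson structure on $\C P^{n-1}$. Conversely, every $r\in\mathcal P_n$ is the constant term of a normalized associative $r$-matrix, which is unique up to a factor $e^{\lambda uv}$. Its classical part is
$$X_r(v)=\frac\Omega v+r+\sum_{m\ge1}X^{(m)}(r)\,v^m,$$
where $X^{(m)}$ is a $GL_n$-equivariant homogeneous polynomial of degree $m+1$.

The proof occupies the next two subsections.

\subsection{Solutions in four variables}

As in \cite{lp}, we first allow functions of four variables:
\begin{equation}\label{four}
R=Y+\rho(a,b;v_1,v_2),\qquad Y=\frac1{a-b}+\frac P{v_1-v_2}.
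\end{equation}
We write $R_{ij}(a,b)$ for $R(a,b;v_i,v_j)$ placed in the factors $i,j$. We call $R$ skew if $R_{21}(b,a)=-R_{12}(a,b)$. A four-variable solution is a skew function (\ref{four}), with holomorphic $\rho$, for which
$$E(R)=R_{12}(a,b)R_{23}(a,c)+R_{23}(b,c)R_{31}(b,a)+R_{31}(c,a)R_{12}(c,b)$$
vanishes. If $R$ depends only on $a-b$ and $v_1-v_2$, this is (\ref{aybe}). One has $E(Y)=0$.

Let $K^p$ be the space of $M^{\otimes p}$-valued polynomials $T$ in $u_1,\dots,u_p,v_1,\dots,v_p$ such that $\sigma T=(-1)^{p-1}T$. Here $\sigma$ cyclically raises by one the indices of all factors and variables. Let $K^p_m$ be the part of degree $m$. We also write $a,b,c,d$ for $u_1,u_2,u_3,u_4$, so that the homogeneous components of $\rho$ lie in $K^2$.

To the monomial $\prod u_t^{m_t}v_t^{l_t}\,e_{i_1j_1}\otimes\dots\otimes e_{i_pj_p}$ we assign the cyclic word
$$u^{m_1}\xi_{i_1}v^{l_1}x_{j_1}\cdots u^{m_p}\xi_{i_p}v^{l_p}x_{j_p},$$
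where the letters $\xi_i$ are odd and the others are even. Denote this map by $T\mapsto[T]$. We identify $K^p$ with the span of such graded cyclic words by $T\mapsto[T]/p$. Define an odd derivation $\delta:K^p_m\to K^{p+1}_{m-1}$ with $\delta^2=0$ by
$$\delta u=\sum_i\xi_ix_i,\qquad\delta v=\sum_i x_i\xi_i,\qquad\delta x_i=\delta\xi_i=0.$$
By Definition 2, $\delta K^2_1=I_3\cap K^3_0$.

For $T\in K^p$ put $N=\sum_{j=0}^p((-1)^p\sigma)^j$ and
\begin{multline*}
D_RT=N\Big(T_{1\dots p}(u_1,\dots,u_p)R_{p,p+1}(u_1,u_{p+1})\\
+(-1)^pR_{12}(u_1,u_2)T_{2\dots p+1}(u_1,u_3,\dots,u_{p+1})\Big).
\end{multline*}

{\bf Lemma 4.} We have $D_Y=(-1)^p\delta$. For skew $R=Y+\rho$ we have
\begin{equation}\label{mc}
E(R)=\delta\rho+E(\rho),\qquad D_RE(R)=0.
\end{equation}

{\bf Proof.} Under $N$ any term may be replaced by its image under a power of $(-1)^p\sigma$. In the second summand of $D_YT$, apply the power $-1$ to the scalar part of $Y$ and the power $-2$ to the part containing $P$. Using the cyclic symmetry of $T$, we get
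$$D_YT=N\Big(\frac{T-T|_{u_1\to u_{p+1}}}{u_1-u_{p+1}}+\frac{T-T|_{v_p\to v_{p+1}}}{v_p-v_{p+1}}\,P_{p,p+1}\Big).$$
The first divided difference replaces one letter of the first block of $u$'s by $\sum\xi_ix_i$. The second replaces one letter of the last block of $v$'s by $\sum x_i\xi_i$. In both cases the sign differs from that in $\delta$ by $(-1)^p$. By cyclic symmetry all $p$ blocks contribute equally, so $D_Y=(-1)^p\delta$. For $p=2$ the operator $D_Y$ is the linearization of $E$ at $Y$, which gives the first identity in (\ref{mc}).

For the second identity, expand $E_{123}(a,b,c)R_{34}(a,d)-R_{12}(a,b)E_{234}(a,c,d)$. Two terms cancel, and the rest is $G'-G''-(1+\sigma)G$, where
\begin{gather*}
G=R_{12}(a,b)R_{42}(d,a)R_{23}(d,c),\\
G'=R_{31}(c,a)R_{12}(c,b)R_{34}(a,d),\qquad G''=R_{12}(a,b)R_{34}(c,d)R_{42}(c,a).
\end{gather*}
Since $\sigma^2G'=-G'$ and $\sigma^2G''=-G''$, the whole expression is killed by $N=(1-\sigma)(1+\sigma^2)$. $\square$

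Give $K^p$ the Hermitian product for which monomials are orthonormal, divided by $p$. The adjoint $\delta^*$ is a sum over all pairs $\xi_ix_j$ and $x_j\xi_i$ of cyclically adjacent letters. It rotates the pair to the front of the word and replaces it by $\delta_{ij}u$ or $\delta_{ij}v$ respectively. Put $\Delta=\delta\delta^*+\delta^*\delta$. We write $\|T\|$ for the sum of the absolute values of the coefficients of $T$.

{\bf Lemma 5.} For $p\ge2$ we have $\Delta\ge(n-2)m$ on $K^p_m$. The operators $\Delta^{-1}\delta^*:K_m^3\to K^2_{m+1}$ are bounded in the norm $\|\cdot\|$ uniformly in $m\ge0$.

{\bf Proof.} The terms of $\Delta$ in which the two operations act at disjoint places cancel, because both operations are odd. Three kinds of terms remain.
\begin{itemize}
\item Expanding a letter and contracting the same pair gives $nm$ times the identity.
\item Contracting a pair and expanding the new letter gives an operator $Q$. It is a sum of $2p$ operators, each equal to $n$ times an orthogonal projection. So $Q\ge0$ and $\|Q\|\le2pn$.
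\item Expanding a letter and contracting one of the new letters with its neighbour gives an operator $S$. It is a signed sum of the moves $u\xi_i\leftrightarrow\xi_iv$ and $x_iu\leftrightarrow vx_i$.
\end{itemize}
A word admits at most $\min(2m,4p)$ such moves, so $\|S\|\le\min(2m,4p)$. The operator $S=\Delta-nm-Q$ is self-adjoint and has spectral radius at most $2m$. Hence $\Delta\ge(n-2)m$.

For fixed $p$, the norms of $Q$, $S$ and $\delta^*$ are bounded independently of $m$. The Neumann series for $(nm+Q+S)^{-1}$ gives the second statement for large $m$, and this is enough. $\square$

{\bf Remark 1.} The words above belong to a graded version of the derived preprojective algebra of the Kronecker quiver with $n$ arrows. Related vanishing theorems can be found in \cite{cbeg} and \cite{p3}. The estimate is what gives convergence in the next lemma, which follows Kuranishi's method.

For a function (\ref{four}) put
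$$A(u,v)=\mu\rho(u,0;v,v),\qquad B(u,v)=\tr_2\rho(u,u;v,0).$$
The description of $\delta^*$ gives $\delta^*[\rho]=-2[uB+vA]$.

{\bf Lemma 6.} For every $r\in\mathcal P_n$ there is a unique four-variable solution with $\rho(0)=r$ and $uB+vA=0$. The component $\rho_m$ of degree $m$ is an equivariant homogeneous polynomial in $r$ of degree $m+1$.

{\bf Proof.} Put $\rho_0=r$ and $\rho_{m+1}=-\Delta^{-1}\delta^*E(\rho)_m$. The right hand side involves only $\rho_0,\dots,\rho_m$. We have $\delta^*\rho_{m+1}=0$, and $\delta^*\rho_0=0$ because $r$ is normalized.

We show by induction that $E(R)_m=0$. If $E(\rho)_m$ is $\delta$-exact, then $\delta\rho_{m+1}=-E(\rho)_m$, as required. For $m=0$ we have $E(\rho)_0=J(r)$, which is exact by Lemma 3. Let $m\ge1$. By the induction hypothesis, the part of degree $m-1$ of the identity $D_RE(R)=0$ reads $\delta E(R)_m=0$. Thus $E(\rho)_m$ is closed, and it is exact because $\Delta$ is invertible on $K^3_m$.

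By Lemma 5, $\|\rho_{m+1}\|\le c\sum_{i+j=m}\|\rho_i\|\,\|\rho_j\|$ with a constant $c$. So $\sum\|\rho_m\|t^m$ is majorized by the holomorphic solution of $F=\|r\|+ctF^2$, and $\rho$ converges. If two solutions differ first in degree $m\ge1$, the difference in this degree is killed by $\delta$ and $\delta^*$, so it vanishes. $\square$

\subsection{Proof of Theorem 1}

The main task is to make the solution of Lemma 6 depend only on differences. We need two properties of an arbitrary four-variable solution. Put
$$S_{ij}(a)=\frac{P_{ij}}{v_i-v_j}+\rho_{ij}(a,a).$$

{\bf Lemma 7.} The matrix $\pr\tr_2\rho(u,u;v,w)$ does not depend on $w$.

{\bf Proof.} The origin can be shifted to any nearby point $(u,u;w,w)$. By skewness it is therefore enough to show that $\pr\tr_1\rho(0,0;v,0)$ is constant. Setting $a=b=c=0$ in $E(R)=0$, after the poles have cancelled, we get
\begin{equation}\label{sss}
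S_{13}S_{12}=S_{12}S_{23}-S_{23}S_{13}+m_{12}+m_{23}+m_{31},
\end{equation}
where $S=S(0)$ and $m=\p_a\rho|_{a=b=0}$. For a matrix Laurent series $F$ define
$$L(F)(v_1)=\Res_{v_2=0}\tr_2\big(S_{12}F_2(v_2)\big).$$
The series $L(F)$ depends only on the principal part of $F$ and has the same principal part. Let $\mathcal B\subset M((v))$ be spanned by $1$ and all $L(F)$ with $\Res\tr F=0$. Then $\mathcal B\cap M[[v]]=\C$, and $\mathcal B$ spans $M((v))$ over $\C((v))$.

We claim that $\mathcal B$ is an algebra. Let $F,F'\in v^{-1}M[v^{-1}]$ satisfy $\Res\tr F=\Res\tr F'=0$. Multiply (\ref{sss}) on the right by $F_2(v_2)F'_3(v_3)$, apply $\tr_2\tr_3$, and integrate over circles with $|v_3|<|v_2|<|v_1|$. The terms $m_{12}$ and $m_{31}$ give zero, and $m_{23}$ gives a scalar constant. We obtain
$$L(F')L(F)=L\big(L(F')F\big)-L(F'G)+{\rm const},$$
where $G(v_3)=\frac1{2\pi i}\oint\tr_2(S_{23}F_2)\,dv_2$ is holomorphic. Moreover $\Res\tr L(F')L(F)=0$. Indeed, the product of the principal parts has no residue, and the two mixed terms cancel by skewness of $\rho$. This proves the claim.

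Now we use an argument of Razmyslov \cite{raz}. The Capelli polynomial
$$c=\sum_{\pi\in S_{n^2}}{\rm sign}(\pi)\,g_0h_{\pi(1)}g_1\cdots h_{\pi(n^2)}g_{n^2}$$
is multilinear and is not an identity of $M$. Hence its values on $\mathcal B$ span a nonzero subspace $\mathcal I\subset\mathcal B$. It is alternating in $n^2$ variables, so $\sum_ic|_{h_i\to gh_i}=n\tr(g)\,c$. Thus $\tr(g)\,\mathcal I\subset\mathcal I$ for every $g\in\mathcal B$.

Take $g=L(\alpha/v)$ with $\alpha\in sl_n$. Then $t(v)=\tr g=\tr\big(\alpha\tr_1\rho(0,0;v,0)\big)$ is holomorphic. If it were not constant, then $(t-t(0))^j\mathcal I$ would contain a nonzero element of $vM[[v]]$ for large $j$. This contradicts $\mathcal B\cap M[[v]]=\C$. $\square$

For an $M$-valued function $F(u,v)$ put
$$F\cdot R=\big(F_1(a,v_1)+F_2(b,v_2)\big)R-R\big(F_1(b,v_1)+F_2(a,v_2)\big).$$

{\bf Lemma 8.} We have
\begin{equation}\label{sym}
n(\p_a+\p_b)R=B\cdot R,\qquad n(\p_{v_1}+\p_{v_2})R=A\cdot R.
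\end{equation}

{\bf Proof.} As $c\to a$, the equation $E(R)=0$ becomes
$$\p_aR_{12}+R_{12}S_{23}(a)-S_{13}(a)R_{12}+R_{23}(b,a)R_{31}(b,a)=0,$$
where $R_{12}=R_{12}(a,b)$. Put $v_3=0$ and apply $\tr_3$:
$$n\p_aR+R\big(B_2(a,v_2)+v_2^{-1}\big)-\big(B_1(a,v_1)+v_1^{-1}\big)R+\tr_3\big(R_{23}(b,a)R_{31}(b,a)\big)=0.$$
The operation $\sigma$, which exchanges the factors $1,2$ and the variables $a,b$, changes the sign of $R$. It preserves the last term, by skewness and cyclicity of $\tr_3$. Applying $1-\sigma$ gives the first identity.

For the second we use the involution exchanging the spectral parameters (compare \cite{lp}). Put $R^\vee(a,b;v_1,v_2)=R(v_1,v_2;a,b)P$. This is again a four-variable solution. Indeed, after moving the permutations to the right, $E(R^\vee)$ becomes $-E_{213}(v_2,v_1,v_3)P_{12}P_{23}$, with $a,b,c$ attached to the factors $1,2,3$. Since $B^\vee(u,v)=A(v,u)$, the first identity for $R^\vee$ is the second identity for $R$. $\square$

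{\it Existence.} Let $R$ be the solution of Lemma 6. In the second identity of (\ref{sym}) let $b\to a$, apply $\pr\tr_2$, and put $v_2=0$. The derivative in $v_2$ drops out by Lemma 7. For $\bar A=\pr A$ and $\bar B=\pr B$ we obtain
$$n(\p_v\bar B-\p_u\bar A)=[\bar A,\bar B],\qquad u\bar B+v\bar A=0.$$
The lowest homogeneous part of the form $\bar B\,du+\bar A\,dv$ is thus closed and is annihilated by the Euler vector field, so it is zero. Hence $A$ and $B$ are scalar.

For a scalar function $\chi(u,v)$ we have $\chi\cdot R=\hat\chi R$, where
$$\hat\chi=\chi(a,v_1)+\chi(b,v_2)-\chi(b,v_1)-\chi(a,v_2).$$
This function is divisible by $(a-b)(v_1-v_2)$, and it vanishes exactly when $\chi$ is a function of $u$ plus a function of $v$. Multiplication of $R$ by $e^{\hat\chi}$ multiplies the three terms of $E(R)$ by the same factor. So it preserves four-variable solutions. It also preserves $\rho(0)$ and $(\pr\otimes\pr)S(0)$. If $\chi$ is divisible by $uv$, it adds $n\p_v\chi$ to $A$ and $n\p_u\chi$ to $B$.

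The compatibility of the two equations (\ref{sym}) says that $\p_vB-\p_uA$ is a function of $u$ plus a function of $v$. Hence there is a $\chi$, divisible by $uv$, with $\hat B=n\widehat{\p_u\chi}$ and $\hat A=n\widehat{\p_v\chi}$. By (\ref{sym}), $e^{-\hat\chi}R$ depends only on $a-b$ and $v_1-v_2$. It is a normalized associative $r$-matrix with constant term $r$. The statement about $X_r$ follows from Lemma 6.

{\it Uniqueness.} For a normalized associative $r$-matrix, $B=B(v)$ and $A=A(u)$ are scalar and vanish at the origin. So we can solve $n(u\p_u+v\p_v)\chi=-uB-vA$ with $\chi$ divisible by $uv$. Then $e^{\hat\chi}R$ is the solution of Lemma 6. Therefore two normalized associative $r$-matrices with the same constant term differ by a factor $e^{\hat\chi}$ which depends only on differences. Since $\p_a\p_{v_1}\hat\chi=(\p_u\p_v\chi)(a,v_1)$, this derivative is constant, and the factor is $e^{\lambda uv}$.

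Finally, for any associative $r$-matrix the part of degree zero of (\ref{mc}) gives $J(\rho_0)=-\delta\rho_1\in I_3$. So $\langle\rho_0\rangle$ is a Poisson structure by (\ref{jac}). $\square$

{\bf Remark 2.} By \cite[Theorem 1.4]{p2}, an associative $r$-matrix satisfies the quantum Yang--Baxter equation in $v$ if and only if $\pr\tr_2\rho(0,v)$ is constant. This condition is verified there when $X$ is periodic or has no infinitesimal symmetries. Lemma 7 shows that it always holds. In particular, every nonabelian Poisson structure on $\C P^{n-1}$ is the constant term of a quantum $R$-matrix.

\section{Classification}

\subsection{Recollection of classical $r$-matrices}

Let $X(v)=\Omega/v+O(1)$ be a skew solution of the classical Yang--Baxter equation for $sl_n$, meromorphic near $0$. We use the following results.

{\bf (A)} (Belavin and Drinfeld \cite{bd}.) The function $X$ extends meromorphically to $\C$. Its poles are simple and form a discrete subgroup $\Lambda$. There is a homomorphism $\gamma\mapsto\phi_\gamma$ from $\Lambda$ to ${\rm Aut}(sl_n)$ such that $X(v+\gamma)=(\phi_\gamma\otimes1)X(v)$. The solution is called elliptic, trigonometric or rational if $\Lambda$ has rank $2$, $1$ or $0$ respectively.

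{\bf (B)} (Belavin and Drinfeld \cite{bd}.) An elliptic solution is determined by $\Lambda$ and $\phi$. For a basis $\gamma_1,\gamma_2$ of $\Lambda$, the automorphisms $\phi_{\gamma_1},\phi_{\gamma_2}$ are conjugations by two matrices whose commutator is a primitive $n$-th root of unity.

{\bf (C)} (\cite{bd} and Stolin \cite{st}.) For a rational solution there is a holomorphic germ $\psi$ with values in ${\rm Aut}(sl_n)$ such that
\begin{equation}\label{stolin}
(\psi(v_1)\otimes\psi(v_2))X(v_1-v_2)=\frac\Omega{v_1-v_2}+y(v_1,v_2),\qquad y\in(\mathfrak p+v_1\mathfrak n)\otimes(\mathfrak p+v_2\mathfrak n).
\end{equation}
Here $\mathfrak p\subset sl_n$ is a parabolic subalgebra, possibly all of $sl_n$, with nilradical $\mathfrak n$. In \cite{st} this is expressed by saying that the Lagrangian subalgebra of the solution lies in the order $D^{-1}sl_n[[v^{-1}]]D$ with $D={\rm diag}(1,\dots,1,v,\dots,v)$. The polynomial part of this order is $\mathfrak p+v\mathfrak n$.

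\subsection{Elliptic and trigonometric structures}

Let ${\rm Im}\,\tau>0$ and $\epsilon=e^{2\pi i/n}$. As in \cite{os}, put $\theta(z)=\sum_{m\in\Z}(-1)^me^{2\pi i(mz+m(m-1)\tau/2)}$ and
$$\theta_\alpha(z)=e^{\pi i\left((2\alpha-n)z-\frac\alpha n+\frac{\alpha(\alpha-n)}n\tau\right)}\prod_{j=0}^{n-1}\theta\Big(z+\frac{j+\alpha\tau}n\Big),\qquad\alpha\in\Z/n\Z.$$
The zeros of $\theta_\alpha$ are simple and form the set $-\frac{\alpha\tau}n+\frac1n\Z+\tau\Z$. We have
\begin{gather*}
\theta_\alpha(-z)=-\epsilon^{-\alpha}\theta_{-\alpha}(z),\qquad\theta_\alpha\big(z+\tfrac1n\big)=-\epsilon^\alpha\theta_\alpha(z),\\
\theta_\alpha\big(z+\tfrac\tau n\big)=e^{\pi i(1-\tau)/n-2\pi iz}\,\theta_{\alpha+1}(z).
\end{gather*}
For $k$ coprime to $n$, the structure $q_{n,k}(\tau)$ of \cite{os} is given by the tensor $\sum c_{i-j,s}\,e_{i,i-s}\otimes e_{j,j+s}$. Here $c_{0,0}=0$, $c_{d,0}=\theta'_d(0)/\theta_d(0)$ and $c_{d,d}=\theta'_{kd}(0)/\theta_{kd}(0)$ for $d\ne0$, and
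$$c_{d,s}=\frac{\theta_0'(0)\,\theta_{d+s(k-1)}(0)}{\theta_{ks}(0)\,\theta_{d-s}(0)}\qquad(s\ne0,d).$$
Define matrices $U,V$ by $Ue_j=\epsilon^{kj}e_j$ and $Ve_j=e_{j-1}$, so that $VU=\epsilon^kUV$. The elliptic solutions of (\ref{aybe}) are known from \cite{p1}. We include the verification in the form that matches these constants.

{\bf Lemma 9.} The function
$$R(u,v)=\sum_{i,j,s\in\Z/n\Z}\frac{\theta_0'(0)\,\theta_{i-j+s(k-1)}(u+v)}{\theta_{ks}(u)\,\theta_{i-j-s}(v)}\;e_{i,i-s}\otimes e_{j,j+s}$$
is a normalized associative $r$-matrix with constant term $q_{n,k}(\tau)$. Its classical part has $\Lambda=\frac1n(\Z+\tau\Z)$, $\phi_{1/n}=\Ad U$ and $\phi_{\tau/n}=\Ad V$.

{\bf Proof.} The pole at $u=0$ comes from the terms with $s=0$ and has residue $1$. The pole at $v=0$ comes from the terms with $s=i-j$ and has residue $P$. Since $\theta_0$ is odd, the constant term is the tensor above. The formulas for $\theta_\alpha$ give skewness and
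$$R\big(u,v+\tfrac1n\big)=U_1R(u,v)U_1^{-1},\qquad R\big(u,v+\tfrac\tau n\big)=e^{-2\pi iu}\,V_1R(u,v)V_1^{-1}.$$
All poles in $v$ lie in $\Lambda$. This proves the last statement. The function $R$ commutes with $U\otimes U$ and $V\otimes V$, so its partial traces are scalar.

Consider the difference of the two sides of (\ref{aybe}) as a function of $v_1$. It has the same quasi-periodicity as $R(u,v_1)$. Its residues at $v_1=v_2$ and $v_1=v_3$ are
$$P_{12}R_{23}(u',v_{23})-R_{13}(u',v_{23})P_{12},\qquad-\big(R_{32}(u-u',v_{32})+R_{23}(u'-u,v_{23})\big)P_{13},$$
and both vanish. So it is an entire $1$-periodic function which is multiplied by $e^{-2\pi inu}$ under the shift by $\tau$. Its Fourier series shows that it vanishes for generic $u$. $\square$

Now let $C_0,C$ be two $n$-cycles on $\{1,\dots,n\}$. Let $\Gamma$ be a proper subset such that $CC_0i=C_0Ci$ for all $i\in\Gamma$. Put
\begin{multline}\label{trig}
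t(C_0,C,\Gamma)=\sum_{0<m<n}\Big(\frac mn-\frac12\Big)\sum_i\big(e_{C^mi,C^mi}\otimes e_{ii}+e_{i,C_0^mi}\otimes e_{C_0^mi,i}\big)\\
+\sum\big(e_{ji}\otimes e_{i'j'}-e_{i'j'}\otimes e_{ji}\big).
\end{multline}
The last sum runs over all $i$ and all $l,m\ge1$ such that $C^{l'}C_0^{m'}i\in\Gamma$ for $0\le l'<l$ and $0\le m'<m$. In it, $j=C_0^mi$, $i'=C^li$ and $j'=C^lj$. We use one more known result.

{\bf (D)} (Polishchuk \cite[Theorem 0.1]{p2}.) To each triple $(C_0,C,\Gamma)$ there corresponds an explicit associative $r$-matrix $R^0$. Expanding the formula of \cite{p2} at the origin shows that its constant term is (\ref{trig}). Every associative $r$-matrix with trigonometric classical part is conjugate to
$$c\,e^{\lambda uv}\,e^{u\alpha_2+v\beta_1}R^0(cu,cv)\,e^{-u\alpha_1-v\beta_1}$$
for one of these $R^0$, with $c\ne0$, $\lambda\in\C$ and diagonal matrices $\alpha,\beta$. In \cite{p2} the two variables are rescaled independently. The residues prescribed in Definition 3 force the two factors to be equal.

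A bivector field is called stable if its $PGL_n$-orbit in $W$ is closed and its stabilizer is finite. It is called unstable if the closure of its orbit contains $0$, and strictly semistable in the remaining case. We can now state the main result.

{\bf Theorem 2.} Let $n\ge3$ and let $r\in W$ be a nonabelian bivector field on $\C P^{n-1}$.
\begin{enumerate}
\item[(a)] $r$ is a stable Poisson structure if and only if it is isomorphic to $c\,q_{n,k}(\tau)$ for some $c\ne0$, $\tau$ and $k$.
\item[(b)] $r$ is a strictly semistable Poisson structure if and only if it is isomorphic to $c\,t(C_0,C,\Gamma)$ for some $c\ne0$ and some triple $(C_0,C,\Gamma)$.
\item[(c)] A Poisson structure $r$ is unstable if and only if $X_r$ is rational.
\item[(d)] Let $\mathcal E_k\subset\mathcal P_n$ be the set of structures in (a) with a given $k$, where $1\le k<n$. These sets are pairwise disjoint, irreducible, Zariski open in $\mathcal P_n$, and of dimension $n^2+1$. Hence their closures are $\varphi(n)$ different irreducible components of $\mathcal P_n$, where $\varphi$ is the Euler function.
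\end{enumerate}

\subsection{Proof of Theorem 2}

The tensors in (a) and (b) define Poisson structures by Lemma 9, (D) and Theorem 1. For $r\in\mathcal P_n$ we consider the three possible types of $X_r$. We show that the elliptic and trigonometric types lead to the lists in (a) and (b), that the members of these lists are stable and strictly semistable respectively, and that the rational type is unstable. This proves (a), (b) and (c). Note that $X_{cr}(v)=cX_r(cv)$ by Theorem 1.

{\it The elliptic case.} Choose a basis of $\Lambda$ with $\tau=\gamma_2/\gamma_1$ in the upper half-plane, and rescale $r$ so that $\gamma_1=1/n$. Two matrices with commutator $\epsilon^k$ are conjugate to $U,V$ up to scalar factors. The number $k$ does not depend on the oriented basis, since the commutator is an alternating bicharacter of $\Lambda$. By (B) and Lemma 9, $X_r$ is conjugate to the classical part of the $r$-matrix of Lemma 9. Comparing constant terms shows that $r$ is isomorphic to $q_{n,k}(\tau)$.

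Conversely, $X_r$ is elliptic for $r=c\,q_{n,k}(\tau)$ by Lemma 9. We see also that isomorphism classes of elliptic structures correspond bijectively to pairs $(k,\Lambda)$.

The stabilizer of such an $r$ preserves $X_r$ and its residues $(\phi_\gamma\otimes1)\Omega$. So it commutes with $\Ad U$ and $\Ad V$. These have no common fixed vector in $sl_n$, so the stabilizer is finite.

For any $r\in\mathcal P_n$ consider the function
$$w_r(v)=\tr\big(X_r(v)^2\big)=\frac{n^2-1}{v^2}+\dots.$$
It is $\Lambda$-periodic by (A), so its set of poles is exactly $\Lambda$. Its Laurent coefficients are invariant polynomials in $r$. Hence $\Lambda$ is constant on the closure of an orbit. If $r$ is elliptic, every point of its orbit closure is therefore elliptic and has a finite stabilizer. Boundary orbits would have smaller dimension, so the orbit is closed and $r$ is stable.

{\it The trigonometric case.} Apply (D) to the $r$-matrix given by Theorem 1. The exponential factors change the constant term by $\alpha_2-\alpha_1+(\beta_1-\beta_2)P$, which is null. So $r$ is isomorphic to $c\,t(C_0,C,\Gamma)$.

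Since $\Gamma$ is a proper subset and $C$ is a cycle, there are integers $a_i$ with $\sum a_i=0$ and $a_{Ci}-a_i=n$ for $i\in\Gamma$. Choose integers $h_i$ with $h_i-h_{C_0i}=a_i$. Under conjugation by ${\rm diag}(z^{h_i})$ the first line of (\ref{trig}) is invariant, and each term of the last sum has weight $lmn>0$. Hence the orbit closure of $t(C_0,C,\Gamma)$ contains $t_0=t(C_0,C,\varnothing)$.

The tensor $t_0$ is normalized, nonzero, and fixed by the diagonal torus. A vector fixed by a reductive subgroup has a closed orbit if and only if its orbit under the normalizer of that subgroup is closed \cite{luna}. So the orbit of $t_0$ is closed, and its stabilizer is infinite. Since an orbit closure contains a unique closed orbit, $t(C_0,C,\Gamma)$ is strictly semistable.

{\it The rational case.} In (\ref{stolin}) we may assume that $\psi(0)=1$. Then $y(0,0)-r=(\beta_1-\beta_2)P$, where ${\rm ad}\,\beta=\psi'(0)$, so $y(0,0)$ defines the same bracket as $r$. Conjugate by a one-parameter subgroup which fixes a Levi factor of $\mathfrak p$ and contracts $\mathfrak n$. In the limit, $y$ becomes a constant skew tensor $y'$. Since $\Omega/(v_1-v_2)+y'$ satisfies the classical Yang--Baxter equation and $\Omega$ is invariant, $y'$ satisfies the constant classical Yang--Baxter equation.

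Let $y''$ be a point of the closed orbit in the orbit closure of $y'$. It satisfies the same equation. The bracket $\langle y''\rangle$ lies in the orbit closure of $r$, so it is a Poisson structure. We show that it is zero.

Let $\mathfrak f\subset sl_n$ be the smallest subspace with $y''\in\Lambda^2\mathfrak f$. The classical Yang--Baxter equation says that $\mathfrak f$ is a Lie subalgebra and that the inverse of $y''$ is a nondegenerate $2$-cocycle on it. Choose a composition series of the $\mathfrak f$-module $\C^n$, and let $\bar{\mathfrak f}$ be the block diagonal part of $\mathfrak f$. The projection of $y''$ to $\Lambda^2\bar{\mathfrak f}$ is a limit of conjugates of $y''$, so it is conjugate to $y''$. Since $\dim\bar{\mathfrak f}\le\dim\mathfrak f$, the algebras $\mathfrak f$ and $\bar{\mathfrak f}$ are conjugate.

Thus $\mathfrak f$ acts completely reducibly, and it is the sum of a semisimple algebra $\mathfrak s$ and a diagonalizable centre. For any $2$-cocycle these two summands are orthogonal. The restriction to $\mathfrak s$ is a coboundary, which is degenerate unless $\mathfrak s=0$. Therefore, after conjugation,
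$$y''=\sum\lambda_{ij}\,e_{ii}\otimes e_{jj},\qquad\lambda_{ij}=-\lambda_{ji}.$$
Put $s_{ijl}=\lambda_{ij}+\lambda_{jl}+\lambda_{li}$. The coefficient of $e_{ii}\otimes e_{jj}\otimes e_{ll}$ in $J(y'')$ is $\frac12(s_{ijl}^2-\lambda_{ij}^2-\lambda_{jl}^2-\lambda_{li}^2)$. The multilinear form of the null tensor $J(y'')$ vanishes on $Z$. Evaluate it at $y_1=y_2=y_3=e_i+e_j+e_l$ and $\eta^1=\eta^2=\eta^3=2e_i-e_j-e_l$ for distinct $i,j,l$. The result is $6s_{ijl}^2$. Hence all $s_{ijl}$ vanish, so $\lambda_{ij}=\lambda_i-\lambda_j$ for some numbers $\lambda_i$, and $y''$ is null. Thus $r$ is unstable.

{\it Proof of (d).} The stable locus is Zariski open in $\mathcal P_n$, and it is the disjoint union of the sets $\mathcal E_k$. On this locus $w_r=(n^2-1)\wp_\Lambda+{\rm const}$, where $\wp_\Lambda$ is the Weierstrass function. So the invariants $g_2,g_3$ of $\Lambda$ are polynomials in $r$, of degrees $4$ and $6$.

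Let $r_j\in\mathcal E_k$ converge to a stable point $r$. Then the lattices converge, so $r_j$ is isomorphic to $c_jq_{n,k}(\tau_j)$ with $(c_j,\tau_j)\to(c,\tau)$ and $c\ne0$. All invariant polynomials take the same values at $r$ and at $c\,q_{n,k}(\tau)$. Both orbits are closed, so they coincide. Thus $\mathcal E_k$ is closed in the stable locus.

Each $\mathcal E_k$ is the image of the connected manifold $PGL_n\times\C^*\times\{{\rm Im}\,\tau>0\}$ under a holomorphic map. Therefore the $\mathcal E_k$ are the connected components of the stable locus, and they are Zariski open and irreducible. The map $(g_2,g_3)$ sends $\mathcal E_k$ onto an open subset of $\C^2$, and its fibres are orbits of dimension $n^2-1$. So $\dim\mathcal E_k=n^2+1$. $\square$

\subsection{Examples}

The next two examples show that the elliptic components exhaust $\mathcal P_n$ if and only if $n=3$.

{\bf Example 1.} Let $n=3$. Then $W=W_+\oplus W_-$, where $rP=\pm r$ on $W_\pm$. Each summand has dimension $10$. The summands are the spaces of ordinary bivector fields on the plane and on the dual plane, that is, two spaces of cubic forms.

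Let $r\in\mathcal P_3$. For a row $\eta$ and a column $y$ with $\eta y=0$, put $G=\sum(\eta\alpha y)\beta$, where $r=\sum\alpha\otimes\beta$. By skewness, $\eta Gy=0$. The value of $J(r)$ at $y_t=y$, $\eta^j=\eta$ is $-3(\eta G)(Gy)$, and it must vanish. The pairing between the lines $y^\perp/\C\eta$ and $\eta^\perp/\C y$ is nondegenerate, so $Gy\in\C y$ or $\eta G\in\C\eta$.

The flag variety is irreducible, so one of these conditions holds identically. They say that the component of $r$ in $W_+$, respectively in $W_-$, is zero. By Theorem 2, $\mathcal P_3$ has two components of dimension $10$. Hence
$$\mathcal P_3=W_+\cup W_-=\overline{\mathcal E}_1\cup\overline{\mathcal E}_2.$$

{\bf Example 2.} Let $n\ge4$, and choose $n$-cycles $C_0,C$ that do not commute. For $n=4$ one can take $C_0=(1234)$ and $C=(1243)$. We claim that $t(C_0,C,\Gamma)$ is not a limit of elliptic structures.

Suppose it is. Then so is $t_0=t(C_0,C,\varnothing)$. Every elliptic structure is isomorphic to one fixed by the finite subgroup $\mathcal H\subset PGL_n$ generated by $U$ and $V$. By Luna's theorems \cite{luna}, the image of $W^{\mathcal H}$ in the quotient $W/\!/PGL_n$ is closed, and each closed orbit over this image meets $W^{\mathcal H}$. So the stabilizer of $t_0$ contains a conjugate of $\mathcal H$ and acts irreducibly.

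This stabilizer is reductive, since the orbit is closed, and it contains the diagonal torus. The cycles $C$ and $C_0$ can be read off from the positions of the coefficient $\frac1n-\frac12$ in (\ref{trig}). So a permutation preserving $t_0$ commutes with both and is a power of $C_0$. In particular it is not a transposition. Hence the stabilizer has no roots and consists of monomial matrices. Irreducibility forces its permutations to form a transitive group, so $C_0$ commutes with $C$. This is a contradiction.

{\bf Remark 3.} Commutativity of $C_0$ and $C$ is also the condition for the corresponding solution of (\ref{aybe}) to come from a vector bundle on a cycle of projective lines \cite{p2,lp}.

\section{Conclusion and outlook}

The elliptic structures of \cite{os} are all the stable nonabelian Poisson structures on $\C P^{n-1}$, and together with the tensors (\ref{trig}) they give all the semistable ones. Two parts of the description of $\mathcal P_n$ remain open. The first is a list of the unstable structures, which by Theorem 2 amounts to deciding which rational classical $r$-matrices come from associative ones. The second is the determination of all non-elliptic components for $n\ge4$.

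The proof of Lemma 5 uses only that each vertex of the Kronecker quiver has more than two arrows. It would be interesting to apply the same method to other quivers, and in this way to the moduli spaces of parabolic bundles for which a noncommutative version is asked for in \cite{os}.

\end{document}
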